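# LiHo$_x$Y$_{1-x}$F$_4$ as a dipolar random field magnet: exact field statistics and the loss of order in films

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse field induces a longitudinal random field in diluted LiHo$_x$Y$_{1-x}$F$_4$. We compute the variance of its domain energy exactly, for every dilution and domain shape. On large scales the field is Gaussian white noise in a film, but not in a bulk crystal. We then treat the random field Ising film with its full dipolar interaction, which decays too slowly for the Aizenman–Wehr theorem. We prove that it has no spontaneous magnetization, at any temperature and any strength of the quantum term. For the ground state of $d$ layers with strong exchange $J$, dipolar coupling $g$ and weak random field $\gamma$, we prove that the correlation length obeys $\ln\xi\asymp(J^3gd^3)^{1/2}/\gamma^2$. Arbitrarily weak dipolar forces thus change the exponent $4/3$ of the short range model to $2$.

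---

Imry and Ma [1] argued that a weak random field (RF) destroys Ising order in $D\le2$ dimensions. Diluted dipolar magnets allow a test in a true ferromagnet, because a transverse field $H_t$ and the off-diagonal dipolar terms together generate a tunable, spatially correlated RF [2–5]. Schechter [6] argued that ferromagnetic LiHo$_x$Y$_{1-x}$F$_4$ is equivalent on large scales to an Ising model with an uncorrelated RF, whose strength he found numerically for cubic domains. From Binder's short range argument [7] he predicted $\ln\xi\propto d/H_t^2$ for a film of thickness $d$ with the easy axis in its plane.

Rigorous work does not settle this prediction. The absence of order in $D=2$ is known for classical [8] and quantum [9] systems whose interactions decay faster than $r^{-3}$, with quantitative bounds for short range models [10]. For nearest neighbor coupling, Ding and Wirth [11] proved that $\ln\xi\asymp\gamma^{-4/3}$, in place of Binder's $\gamma^{-2}$ (see also Refs. [12,13]). At the dipolar power $r^{-3}$ even the qualitative statement can fail: Ding, Huang and Maia [14] proved that an isotropic ferromagnetic $r^{-3}$ coupling preserves order in a weak RF. Dipolar systems with a RF have been studied by scaling and replica methods [15,16]. Moments normal to the film are unmagnetized even without disorder [17]. For in-plane moments the coupling changes sign, correlation inequalities are unavailable, and to our knowledge the question has remained open.

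We consider a film in the $xz$ plane with easy axis $z$. Its rectangular cells have aspect ratio $\alpha$ and are labeled by $r=(x,z)\in\mathbb Z^2$. Each cell spans the thickness and contains $\nu$ sites, and $r_i$ is the cell of site $i$. The effective Hamiltonian is

$$H=\tfrac12\sum_{ij}J_{ij}s_is_j-\sum_i(\gamma\eta_i+h)s_i+\sum_iH_i .\tag{1}$$

Here $s_i=n_i\tau_i^z$, $n_i\in\{0,1\}$ is the occupation, and the $\eta_i$ are independent standard Gaussians. The $H_i$ are arbitrary bounded single-site terms, such as $\Delta\tau_i^x$ and the hyperfine interaction. Both $n_i$ and $H_i$ may be random, with a translation invariant law independent of $\eta$. The coupling is

$$J_{ij}=gU(r_j-r_i)+R_{ij},\qquad U(r)=\frac{x^2-2\alpha^2z^2}{(x^2+\alpha^2z^2)^{5/2}},\tag{2}$$

with $g>0$ and $U(0)=0$. The periodic remainder $R_{ij}=O(|r_i-r_j|^{-4})$ contains the exchange and the effect of the positions within a cell. We define

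$$G=g\nu^2,\qquad\sigma=G+\sum_{i:\,r_i=0}\sum_j|R_{ij}||r_j|,\qquad\Lambda=\frac{\sigma^{3/2}G^{1/2}}{\nu\gamma^2}.\tag{3}$$

The sample has $L\times L$ cells, with $L$ a power of two, and interacts with its periodic images. An overbar denotes the disorder average, and $m(h)$ is the averaged magnetization per site. The positive constants $c,C$ depend only on the lattice geometry (in the treatment of Eq. (1), only on $\alpha$), and $\asymp$ means equality up to such constants.

Our results are the following.

(i) The variance of the Imry–Ma energy of the microscopic induced field is given exactly by Eq. (7) below. On large scales this field is Gaussian. It is uncorrelated in $D=2$. In $D=3$ there is an additional shape dependent term, which dominates at weak dilution.

(ii) Let $\gamma>0$, $T\ge0$ and $h_0$ be arbitrary. If $h>0$ is so small that $\lambda\equiv\ln(\sigma/\nu h)\ge C\sigma/G$, and if $L\ge e^\lambda$, then

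$$m(h_0+h)-m(h_0-h)\le C\sqrt{\frac{1+\Lambda}{\lambda}}.\tag{4}$$

*The magnetization curve of the infinite film therefore has no jump, and there is no spontaneous magnetization.*

(iii) The scale $\Lambda$ is sharp. Take $d$ undiluted simple cubic layers at $T=0$, with $H_i=0$, dipolar strength $g$, and ferromagnetic nearest neighbor exchange $J\ge Cgd^5$. Let $M_\ell$ be the magnetization per site of an $\ell\times\ell\times d$ block at $h=0$. Let $\xi$ be the smallest power of two with $\overline{|M_\xi|}\le\frac12$. For sufficiently small $\gamma$, and then sufficiently large $L$,

$$\ln\xi\asymp\Lambda\asymp\frac{J^{3/2}g^{1/2}d^{3/2}}{\gamma^2}.\tag{5}$$

Results (ii) and (iii) concern the effective Hamiltonian (1). Result (i) identifies its RF as the large scale limit of the induced field. We do not prove (ii) for the microscopic model in which the same vacancies determine both the bonds and the entire RF.

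*Statistics of the induced random field.—* Let $p$ be the Ho concentration and $\bar p=1-p$, with sites occupied independently. To leading order in $H_t$, the random energy at site $j$ is $E_\perp n_j\sum_iv_{ji}n_i$ [2,6]. Here $v(\mathbf r)=-3xz/|\mathbf r|^5$ in units of the lattice constant along $x$. The prefactor is $E_\perp=2\mu_BH_tS^2V_0/\Omega_0$, where $S$ is the effective spin, $V_0$ the dipolar energy at unit distance, and $\Omega_0$ the anisotropy gap.

Every Ho site lies on a mirror plane $x\to-x$ of the Ho lattice, both in the crystal and in a film normal to $y$. Hence $\sum_iv_{ji}=0$, the sum being taken over spheres in $D=3$. For a weight $f_j$ of finite support, such as the indicator of a domain, the substitution $n_i=p+\delta_i$ gives

$$\Sigma\equiv\sum_{ij}f_jn_jv_{ji}n_i=p\sum_i(vf)_i\delta_i+\sum_{i<j}v_{ij}(f_i+f_j)\delta_i\delta_j.\tag{6}$$

All terms on the right are centered and mutually uncorrelated, so

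$${\rm Var}\,\Sigma=p^3\bar p\sum_i(vf)_i^2+p^2\bar p^2\sum_{i<j}v_{ij}^2(f_i+f_j)^2.\tag{7}$$

Ref. [6] reduces $\Sigma$ to a sum over vacancy pairs by means of $\sum_jv_{ij}=0$. This identity fails when $j$ is restricted to a domain, and the first term of Eq. (7) measures the failure.

Now let $f_j=\Psi(\mathbf r_j/\ell)$ with $\ell\to\infty$, where $\Psi$ is bounded, piecewise continuous and of compact support. Put $N_f=\sum_jf_j^2$. At any fixed separation of $i$ and $j$, the sum of $(f_i-f_j)^2$ is $o(N_f)$. We insert $(f_i+f_j)^2=2f_i^2+2f_j^2-(f_i-f_j)^2$ and use dominated convergence. The second sum in Eq. (7) is then $2v_2N_f+o(N_f)$, where $v_2$ is the site average of $\sum_jv_{ij}^2$.

In $D=2$, $v$ is absolutely summable and $(vf)_i=\sum_jv_{ij}(f_j-f_i)$. By the Cauchy–Schwarz inequality the first sum is $o(N_f)$.

In $D=3$, Ewald summation shows that the Fourier transform of $v$ between any two of the four sublattices is bounded. Near $k=0$ it equals $\pi\rho_0k_xk_z/k^2+O(k)$, where $\rho_0$ is the density of sites. There is no constant term, since the transform is odd in $k_x$. The weight of $\hat f$ concentrates at $k=O(1/\ell)$, so Plancherel's theorem gives

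$$\frac{{\rm Var}\,\Sigma}{N_f}\to\begin{cases}2v_2\,p^2\bar p^2,&D=2,\\[2pt]2v_2\,p^2\bar p^2+(4\pi\rho_0)^2p^3\bar p\,\Theta,&D=3.\end{cases}\tag{8}$$

Here $\Theta>0$ is the average of $k_x^2k_z^2/k^4$ with weight $|\hat\Psi(k)|^2$.

The limit of $\Sigma/\sqrt{N_f}$ is Gaussian. To see this, discard the pairs in Eq. (6) that are farther apart than a fixed distance $b$. Their variance is at most $CN_f\sum_{|\mathbf r|>b}v^2$. What remains is a sum of centered variables with a finite range of dependence, each of size $O(\ln\ell)$. Their third absolute moments sum to $O(N_f\ln\ell)=o(N_f^{3/2})$, which is the Lyapunov condition of the central limit theorem for such variables [18]. We then let $b\to\infty$. Since $\Sigma$ is linear in $\Psi$, the convergence holds jointly for any finite set of domains.

Thus in a film the induced field tends to white noise, of variance $\gamma^2=2v_2p\bar p^2E_\perp^2$ per occupied site.

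In the crystal, with axial ratio $2.08$, the three nearest contributing shells give $32.0+1.5+2.0$ toward $v_2\approx37$. If each pair is counted once in $\Sigma$, the coefficient of the pair term at $p\to1$ is $\sqrt{v_2/2}\approx4.3$. This is close to the value $4.12$ reported in Ref. [6] for a finite cube. However, a sphere has $\Theta=1/15$, and the shape dependent term is then about $0.5\,p/\bar p$ times the pair term, or 13 times at $p=0.96$. Since $k_x^2k_z^2/k^4\le k_z^2/k^2$, $\Theta$ is at most the demagnetizing factor of the domain. The uncorrelated result is therefore recovered for needles whose demagnetizing factor is much less than $\bar p$.

*Absence of order in two dimensions.—* A rough estimate explains the scale $\Lambda$. Let a wall along $z$ be bent with slope $\theta$ on each of $N$ length scales. Per unit length it gains $\gamma N\sqrt{\nu\theta}$ from the RF. Its magnetic charge costs $GN^2\theta^2$, where one factor of $N$ is the Coulomb logarithm. At the optimal $\theta$, the net gain exceeds $\sigma$ once $N\gtrsim\Lambda$.

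To prove Eq. (4) we insert such walls between the exact equilibrium states at $h_0\pm h$. Hierarchical walls go back to Refs. [7,11,12]. Here we draw the walls first, independently of the states, and afterwards construct a correctly distributed RF that favors them.

Let $N=\lfloor\lambda/3\rfloor$, and let $A$ be the power of two with $1\le A/(N\sqrt{G/\sigma})<2$. Put $b_t=8^t$ for $t=1,\dots,N$, and $w=32b_N$. The hypotheses of (ii) imply that $\sqrt N\le A\le2N$, that $h\nu w\le\sigma$, and that both $2w$ and $Ab_N$ divide $L$.

We attach one wall to each line $x\in w\mathbb Z$. At each level $t$, divide the line into intervals $I$ of length $Ab_t$. Let $\varphi_I$ be the tent function of height $4b_t$ on $I$, and let $\epsilon_I=\pm1$ be independent fair signs. The displacement of the wall is

$$u(z)=\sum_I\epsilon_I\varphi_I(z),\qquad|u|<5b_N.\tag{9}$$

The walls divide the cells into stripes, a cell lying exactly on a wall being assigned to its left. Let $\chi_r=\pm1$ alternate between stripes, with a fair random overall sign.

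Let $u_{>t}$ be the part of $u$ from levels above $t$. To an interval $I$ of level $t$ we assign the set $Q_I$ of cells with $z$ in the middle half of $I$ (taken half open) and

$$-b_t<x-u_{>t}(z)\le b_t,$$

where $x$ is measured from the line. This set contains $q_t=Ab_t^2$ cells and depends only on signs of higher levels.

On the rows of $Q_I$ we have $\varphi_I\ge2b_t$. The wall and all sets of lower level lie within $\sum_{t'<t}4b_{t'}<b_t$ of $u_{>t}+\epsilon_I\varphi_I$. Hence the $Q_I$ are disjoint, and $\chi$ has a constant value $\chi_I$ on each. This value is $\epsilon_I$ times a sign fixed by the line and the overall sign.

Let $e_I$ be the unit vector that is constant and positive on the sites of $Q_I$ and zero elsewhere. Independently of the signs and of each other, draw a standard Gaussian field $\tilde\eta$ and standard Gaussians $Z_I$. Define

$$\eta=\tilde\eta+\sum_I\big(\chi_I|Z_I|-e_I\cdot\tilde\eta\big)e_I.\tag{10}$$

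Given the signs, the density of $\eta$ relative to the standard Gaussian law is $\prod_I2\cdot\mathbf 1[\chi_I\,e_I\cdot\eta>0]$. For almost every $\eta$ and either overall sign, exactly one choice of the $\epsilon_I$ makes this product nonzero. It is found level by level from the top. Averaging over the signs therefore gives density one, so *$\eta$ is itself a standard Gaussian field.*

Let $\Phi_\eta(\rho)={\rm Tr}\,\rho H+T\,{\rm Tr}\,\rho\ln\rho$ at the uniform field $h_0$, and let $F(\eta)=\min_\rho\Phi_\eta(\rho)$. Let $\rho^\pm$ be the Gibbs states for the RF $\tilde\eta$ at $h_0\pm h$, with local magnetizations $m_i^\pm$. At $T=0$ we use the uniform mixture of ground states. Comparing each with the Gibbs state at $h_0$ in its own variational principle gives

$$\tfrac12\big[\Phi_{\tilde\eta}(\rho^+)+\Phi_{\tilde\eta}(\rho^-)\big]\le F(\tilde\eta)+h\nu L^2.\tag{11}$$

Our trial state $\rho^\chi$ is the tensor product of the reduced state of $\rho^+$ on $\{\chi=1\}$ and that of $\rho^-$ on $\{\chi=-1\}$. By subadditivity, $\rho^\chi$ and $\rho^{-\chi}$ together have at least the entropy of $\rho^+$ and $\rho^-$ together. The summed energies differ only through pairs with opposite $\chi$. Thus

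$$\tfrac12\sum_\pm\Phi_{\tilde\eta}(\rho^{\pm\chi})\le\tfrac12\sum_\pm\Phi_{\tilde\eta}(\rho^\pm)-\tfrac14\sum_{\chi_{r_i}\ne\chi_{r_j}}J_{ij}\big\langle(s_i-s_i')(s_j-s_j')\big\rangle,\tag{12}$$

where $s$ and $s'$ act on the two factors of $\rho^+\otimes\rho^-$. Let $W$ be the average of the last term, including its sign, divided by the total line length $L^2/w$.

Now $F(\eta)\le\Phi_\eta(\rho^\chi)$, and $\overline{F(\eta)}=\overline{F(\tilde\eta)}$ because the two fields have the same law. If $m^\chi$ denotes the magnetization profile of $\rho^\chi$, Eqs. (11) and (12) give

$$\frac{\gamma w}{L^2}\,\overline{(\eta-\tilde\eta)\cdot m^\chi}\le h\nu w+W.\tag{13}$$

Write $m^\chi=a+\chi(m^+-m^-)/2$ with $a=(m^++m^-)/2$. Terms odd in the overall sign cancel, so each $I$ contributes to $(\eta-\tilde\eta)\cdot m^\chi$ the average of

$$\tfrac12|Z_I|\,e_I\cdot(m^+-m^-)-(e_I\cdot\tilde\eta)(e_I\cdot a).\tag{14}$$

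The states are independent of $Q_I$ and $Z_I$, and their law is translation invariant. The first term therefore averages to $\sqrt{\nu q_t}\,\delta m/\sqrt{2\pi}$, where $\delta m$ is the left side of Eq. (4).

The second term is a susceptibility, which we bound in the spirit of Ref. [19]. Let

$$\kappa(r)=\nu^{-3/2}\sum_{i:\,r_i=r}\ \sum_{j:\,r_j=0}\overline{\tilde\eta_ia_j}.$$

Since $|a_j|\le1$, Bessel's inequality gives $\sum_r\kappa(r)^2\le1$. The product $(e_I\cdot\tilde\eta)(e_I\cdot a)$ averages to $\sqrt{\nu q_t}\sum_r\kappa(r)\psi_t(r)$. Here $\psi_t(r)$ is the mean of $q_t^{-3/2}|Q_I\cap(Q_I+r)|$ over the signs and the intervals of level $t$.

We have $\sum_r\psi_t=q_t^{1/2}$ and $0\le\psi_t\le q_t^{-1/2}$. It follows that $\sum_r\psi_t\psi_{t'}\le8^{-|t-t'|}$, and by Cauchy–Schwarz $\sum_{t,r}\kappa\psi_t\le\sqrt{9N/7}$. There are $1/(Ab_t)$ intervals of level $t$ per unit length, so Eq. (13) becomes

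$$\gamma\sqrt{\frac\nu A}\left[\frac{N\,\delta m}{\sqrt{2\pi}}-\sqrt{\frac{9N}7}\right]\le\sigma+W.\tag{15}$$

We show next that $W\le C\sigma$. With $A\asymp N\sqrt{G/\sigma}$ and $N\asymp\lambda$, Eq. (15) then gives Eq. (4).

*Dipolar energy of the walls.—* Let $B_{ij}$ be the disorder average of the correlator in Eq. (12). It is translation invariant and positive semidefinite, with $|B_{ij}|\le4$. Let $\mathcal N(r)$ be the mean number of cells $r'$ with $\chi_{r'}\ne\chi_{r'+r}$, per unit line length. Because the walls are independent of the states,

$$W=-\tfrac14\sum_{i:\,r_i=0}\sum_jJ_{ij}B_{ij}\,\mathcal N(r_j).\tag{16}$$

Put $\delta u=\lfloor u(z'+z)\rfloor-\lfloor u(z')\rfloor$. One wall separates $|x-\delta u|$ of the pairs with displacement $(x,z)$ that start in row $z'$. If $|x|\le w/2$, no pair is separated by two walls. Averaging over $z'$ and the signs, we find

$$\mathcal N(r)\le\overline{|x-\delta u|},\quad\text{with equality for }|x|\le w/2.\tag{17}$$

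Periodicity gives $\overline{\delta u}=0$. At most two tents of each level contribute to $\delta u$, and they have independent signs and slope $8/A$. Hence

$$\overline{\delta u^2}\le C\big[1+N\min(z^2/A^2,\,b_N^2)\big].\tag{18}$$

Since $A^2\ge N$, we have $\mathcal N(r)\le C|r|$. The remainder $R_{ij}$ thus contributes at most $C\sigma$ to $W$.

The kernel $U$ contributes $-\frac G4\sum_rU(r)B(r)\mathcal N(r)$, where $B(r)$ is $B_{ij}$ averaged over the sites of the two cells. We split this sum into three parts.

First, the terms with $|x|>w/2$ are bounded by $C$, because $\mathcal N\le w$ and $\sum_{|x|>w/2}|U|\le C/w$.

Second, for $|x|\le w/2$ we take the part of $\mathcal N$ that is due to roughness. Equation (17) and $\overline{\delta u}=0$ give $0\le\mathcal N-|x|\le2\,\overline{(|\delta u|-|x|)_+}$. The sum of this bound over $x$ is $2\,\overline{\delta u^2}$, which vanishes at $z=0$. This part is therefore at most

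$$C\sum_{z\ne0}\frac{\overline{\delta u^2}}{|z|^3}\le C\left[1+\frac{N\ln(Ab_N)}{A^2}\right]\le C\left[1+\frac{N^2}{A^2}\right].\tag{19}$$

Third, there is the flat wall sum $\sum_{|x|\le w/2}|x|\sum_zU(r)B(r)$. Its absolute version grows as $\ln w$, so we need cancellations. For $x\ne0$, Poisson summation gives

$$\sum_zU(x,z)e^{ikz}=\frac2\alpha\sum_{q\in(k+2\pi\mathbb Z)/\alpha}q^2K_0(|qx|),\tag{20}$$

where $K_0$ is the modified Bessel function. From $yK_0(y)\le Ce^{-3y/4}$ we obtain $\sum_{x\neq0}|x|q^2K_0(|qx|)\le Ce^{-|q|/2}$. The flat wall sum is thus bounded, uniformly in the wave vector, when $B$ is a plane wave. Being positive semidefinite, $B(r)$ is a superposition of plane waves with nonnegative weights totaling $B(0)\le4$. This part is therefore also bounded by $C$.

Altogether $W\le C(\sigma+GN^2/A^2)\le C\sigma$, which completes the proof of (ii). For an isotropic ferromagnetic $r^{-3}$ coupling the last cancellation is absent, consistent with the order found in Ref. [14].

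*The correlation length of a film.—* We turn to the model of (iii), for which $\nu=d$ and $G=gd^2$. Between different cells the dipolar part of $R_{ij}$ is at most $Cgd/|r|^4$, so it contributes at most $Cgd^3$ to $\sigma$. Hence $\sigma\asymp Jd$, which gives the second relation in Eq. (5).

The upper bound on $\xi$ follows from (ii). Let $E(h)$ be the ground state energy of an $\ell\times\ell$ block with periodic boundaries. The couplings that leave the block sum in absolute value to at most $C\sigma\ell\ln\ell$. The ground state of the large film, restricted to the block, therefore has periodic energy at most $E(0)+C\sigma\ell\ln\ell$. Using it as a trial state at $h=\sigma/(d\sqrt\ell)$ gives

$$M_\ell\le\frac{E(0)-E(h)}{hd\ell^2}+\frac{C\ln\ell}{\sqrt\ell}.\tag{21}$$

By concavity, the mean of the first term is at most the $m(h)$ of the block. By the Gaussian Poincaré inequality its standard deviation is at most $2\gamma\sqrt d/(\sigma\sqrt\ell)$. The law of $M_\ell$ is symmetric and $m(-h)=-m(h)$. For small $\gamma$ and $\ln\ell\ge\Lambda$, Eq. (4) thus gives $\overline{|M_\ell|}\le C\sqrt{\Lambda/\ln\ell}$. Hence $\ln\xi\le C\Lambda$.

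For the lower bound we must control every spin configuration $s$. Let $\phi_r$ be its layer with the fewest broken in-plane bonds, and let $P$ be their number. Let $P'$ be the number of cells whose $d$ spins are not all equal. With a unitary Fourier transform on $[-\pi,\pi]^2$, define

$$\mathcal D=\sum_{k\neq0}\frac{k_z^2}{|k|}|\hat\phi_k|^2,\qquad\mathcal E=JdP+G\mathcal D.$$

Relative to the uniform state, the exchange energy is at least $2J(dP+P')$. Replacing every layer by $\phi$ changes the dipolar energy by at most $Cgd^2P'$. Ewald summation gives $\hat U(k)-\hat U(0)=2\pi k_z^2/|k|+O(k^2)$, and $\sum_kk^2|\hat\phi_k|^2\le CP$. After the replacement the dipolar energy is therefore at least $\pi G\mathcal D-Cgd^3P$. The assumption on $J$ now bounds the interaction energy $H_{\rm int}$:

$$H_{\rm int}(s)-H_{\rm int}(+)\ge\mathcal E+JP'.\tag{22}$$

We first show that $\mathcal E$ forces coarse grained walls to align with the easy axis. Since $\phi=\pm1$,

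$$\omega_z(\ell)\equiv\frac1\ell\sum_r|\phi_{r+\ell\hat z}-\phi_r|=\frac2\ell\sum_k\sin^2\!\Big(\frac{k_z\ell}2\Big)|\hat\phi_k|^2,$$

and likewise for $\omega_x$. The triangle inequality gives $\omega(2\ell)\le\omega(\ell)\le2P$. For $|q|\le\pi$,

$$\Gamma_n(q)\equiv\sum_{j=0}^{n-1}2^{1-j}\sin^2(2^{j-1}q)\asymp\min(|q|,2^nq^2).$$

The upper estimate follows from geometric sums, and the lower one from the last term with $2^j|q|\le\pi$. Consequently

$$\Gamma_n(k_z)^2\le C\frac{k_z^2}{|k|}\min(|k|,2^nk^2)\le C\frac{k_z^2}{|k|}\big[\Gamma_n(k_x)+\Gamma_n(k_z)\big].$$

Also $\sum_k\Gamma_n(k_z)|\hat\phi_k|^2=\sum_{j<n}\omega_z(2^j)$, which lies between $n\omega_z(2^n)$ and $2nP$. The same holds for $x$. The Cauchy–Schwarz inequality then gives

$$\omega_z(2^n)\le C\sqrt{P\mathcal D/n}.\tag{23}$$

Next we use the Leighton–Shor–Talagrand bound [12], in the form given in Sec. 2.4 of Ref. [11]. Let $\zeta$ be independent standard Gaussians on a square grid of side $M\geq2$, and let $|\partial\mathcal S|$ count the bonds of $\mathbb Z^2$ that leave a subset $\mathcal S$. Then for $y>0$,

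$$\Pr\Big[\max_{\mathcal S}\frac{|\sum_{\mathcal S}\zeta|}{|\partial\mathcal S|}>C(\ln M)^{3/4}+y\Big]\le2e^{-y^2/2}.\tag{24}$$

This is stated there for connected sets, and extends to all sets by summing over components.

We apply it on an $M\times2M$ grid $Q$. If $|\mathcal S|\le|Q|/2$, the relative isoperimetric inequality bounds both $|\partial\mathcal S|$ and $\sqrt{|\mathcal S|}$ by $C$ times the number of boundary bonds inside $Q$. Decompose a function $f$ into its level sets, replacing a set by its complement when it is larger than $|Q|/2$. Subtracting the mean $f_Q$ adds only a term controlled by the single Gaussian $|Q|^{-1/2}\sum_Q\zeta$. Thus there is a random number $X_Q$ such that, simultaneously for all $f$,

$$\sum_Q\zeta\,(f-f_Q)\le X_Q\,{\rm TV}_Q(f),\qquad\Pr\big[X_Q>C_1(\ln M)^{3/4}+y\big]\le4e^{-cy^2}.\tag{25}$$

Here ${\rm TV}_Q(f)$ sums the absolute differences of $f$ over the bonds of $Q$.

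We combine Eqs. (23) and (25) by using blocks that become more elongated as they grow. Let $n_0=\lceil Jd/G\rceil$ and $n_t=4^tn_0$. Blocks of level $0$ are single cells. For $t\ge1$ they have sides $2^{n_t}$ along $x$ and $2^{n_t+t}$ along $z$. A block $Q$ of level $t+1$ is then an $M\times2M$ grid of blocks of level $t$, with $\ln M\le n_{t+1}$.

Let $\beta_t$ be the area of a block of level $t$, and let $\phi_t$ be the average of $\phi$ over such blocks. For $t\ge1$, Eq. (23) gives

$$\sqrt{\beta_t}\sum_Q{\rm TV}_Q(\phi_t)\le2^{-t/2}\omega_x(2^{n_t})+2^{t/2}\omega_z(2^{n_t})\le\frac{C\,2^{-t/2}\mathcal E}{Jd}.\tag{26}$$

The final bound also holds at $t=0$, where the left side is at most $2P$.

Let $\zeta_r=d^{-1/2}\sum_{i:\,r_i=r}\eta_i$. For a top level $t_*$, with $n_*=n_{t_*}$, expand $\phi=\phi_{t_*}+\sum_{t<t_*}(\phi_t-\phi_{t+1})$. Apply Eq. (25) to the normalized block sums of $\zeta$, and use

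$$X_Q\le\theta_t+(X_Q-\theta_t)_+,\qquad\theta_t=C_1n_{t+1}^{3/4}+n_*^{1/2}.$$

By Eq. (26), the terms $\theta_t$ contribute to $\gamma\sqrt d\sum_r\zeta_r\phi_r$ at most

$$\frac{C\gamma\,\mathcal E}{J\sqrt d}\sum_{t<t_*}2^{-t/2}\theta_t\le\frac{C\gamma\,n_0^{1/4}n_*^{1/2}}{J\sqrt d}\,\mathcal E\le C\sqrt{\frac{n_*}\Lambda}\;\mathcal E.\tag{27}$$

Choose the largest $t_*$ for which the last coefficient is at most $\frac12$. For small $\gamma$ we then have $t_*\ge1$ and $n_*\ge c\Lambda$.

Three remainders are left. Each has a bound independent of $s$, whose mean per cell we now estimate.

For the excesses $(X_Q-\theta_t)_+$ we use ${\rm TV}_Q\le4\beta_{t+1}/\beta_t$. The mean is at most $C\gamma\sqrt d\,e^{-cn_*}\sum_t\beta_t^{-1/2}$, and the sum over $t$ converges.

For the top level we use $|\phi_{t_*}|\le1$. The mean is at most $\gamma\sqrt d\,2^{-n_*}$.

Finally, replacing $s$ by $\phi$ changes the RF energy by at most

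$$\tfrac12JP'+\sum_r\Big(2\gamma\sum_{i:\,r_i=r}|\eta_i|-\tfrac12J\Big)_+.$$

For small $\gamma$, Gaussian concentration bounds the mean of each summand by $C\gamma\sqrt d\,e^{-cJ^2/(d\gamma^2)}$. The assumption $J\ge Cgd^5$ ensures that $J^2/(d\gamma^2)\ge c\Lambda$.

Collecting terms, there is a random variable $Y$ such that for all $s$

$$\gamma\sum_i\eta_is_i\le\tfrac12(\mathcal E+JP')+Y,\qquad\overline Y\le C\gamma\sqrt d\,L^2e^{-c\Lambda}.\tag{28}$$

The ground state, which is almost surely unique, has energy no higher than the uniform state. Equations (22) and (28) therefore give $\overline{\mathcal E+JP'}\le2\overline Y$. For small $\gamma$ this implies $\overline{P+P'}\le L^2e^{-c\Lambda}$. By translation invariance, an $\ell\times\ell\times d$ block is fully aligned with probability at least $1-\ell^2e^{-c\Lambda}$. Hence $\ln\xi\ge c\Lambda$, and (iii) is proved.

Since $\gamma\propto H_t$, Eq. (5) has the dependence $\ln\xi\propto H_t^{-2}$ anticipated in Ref. [6]. Its origin is the magnetic charge of a bent wall, without which the law would be $H_t^{-4/3}$ [11]. In the range of (iii) the thickness enters as $d^{3/2}$ instead of linearly. Our lower bound on $\xi$ requires an exchange stabilized ground state, so it does not cover LiHo$_x$Y$_{1-x}$F$_4$ itself. The bound (4) has no such restriction. It holds for the effective Hamiltonian of this compound, and of any dipolar Ising film of the form (1), at every thickness, dilution, temperature and transverse field.
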